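\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bA}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ep}{\varepsilon}

\title[Four-dimensional stably rational tori]
{Rationality problem of four-dimensional stably rational tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $k$ be a field of characteristic zero and $T$ a stably rational $k$-torus of dimension four.
We study Voskresenski\u\i's conjecture that $T$ is rational over $k$.
Of the $710$ conjugacy classes of finite subgroups of $\GL(4,\bZ)$, exactly $487$ give
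stably rational tori by a theorem of Hoshi and Yamasaki, and Lemire proved rationality for all
but ten of them.
We reduce the undecided classes to five, with groups $\cS_4$ (two classes), $\cS_4\times\cC_2$,
$\cA_5$ and $\cA_5\times\cC_2$.
This proves the conjecture in dimension four for nilpotent splitting groups, and over $p$-adic
fields with $p$ odd.
We do not decide the last five classes, but we show that $T\times\bA^2$ is rational for the three
solvable ones and that $T\times\bA^6$ is rational for the other two.
\end{abstract}

\maketitle

\section{Introduction}\label{seintro}

Let $L/k$ be a finite Galois extension with group $G$, and $M$ a $G$-lattice of rank $n$.
The group $G$ acts on the fraction field $L(M)$ of the group algebra $L[M]$ through its actions on
$L$ and on $M$. The fixed field $L(M)^G$ is the function field of the $k$-torus $T$ with character
lattice $M$. When $L$ is the minimal splitting field of $T$, we regard $G$ as a subgroup of
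$\GL(n,\bZ)$, defined up to conjugacy, and call it the {\it splitting group} of $T$.

The torus $T$ is {\it stably rational} if $T\times\bA^r$ is rational over $k$ for some $r$.
By Endo--Miyata \cite{EM73} and Voskresenski\u\i\ \cite{Vos98}, this holds if and only if $M$ is
{\it quasi-permutation}, that is, there is an exact sequence $0\to M\to P\to Q\to 0$ with
permutation lattices $P$ and $Q$.
Voskresenski\u\i\ conjectured that every stably rational torus is rational
(see \cite{FvG} and \cite[Remark 2.10]{FHY}).
Our subject is the case $n=4$. In smaller dimensions the conjecture is true:

\begin{theorem}[Voskresenski\u\i\ \cite{Vos67}]\label{thVos}
Every $k$-torus of dimension at most two is rational over $k$.
\end{theorem}

\begin{theorem}[Kunyavski\u\i\ \cite{Kun90}]\label{thKun}
Let {\rm char} $k=0$. Every stably rational $k$-torus of dimension three is rational over $k$.
\end{theorem}

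There are $710$ conjugacy classes of finite subgroups of $\GL(4,\bZ)$. They are labelled
$[4,i,j,l]$ as in \cite{BBNWZ78}. Put
\[
J:=\bZ^5/\bZ(1,1,1,1,1).
\]
Let $U_1\cong\cA_5$ be the subgroup of $\GL(J)$ given by the even permutations of the coordinates,
and put $U_2:=U_1\times\{\pm1\}$. The tori with splitting group $U_1$ are the norm one tori of
quintic extensions whose Galois closure has group $\cA_5$.

\begin{theorem}[Hoshi--Yamasaki \cite{HY17}]\label{thHY}
Exactly $487$ of the $710$ classes have a quasi-permutation lattice. They include $U_1$, $U_2$ and
the class $[4,25,8,5]$, whose groups are isomorphic to $\cS_4\times\cC_2$.
\end{theorem}

\begin{theorem}[Lemire \cite{Lem15}]\label{thLem}
Let {\rm char} $k=0$. A stably rational $k$-torus of dimension four is rational over $k$, except
possibly when its splitting group lies in one of ten classes. Two of these are the classes of
$U_1$ and $U_2$. The other eight consist of subgroups of groups in the class $[4,25,8,5]$.
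\end{theorem}

Lemire has recently constructed smooth projective models of four-dimensional tori, with a view to
the undecided cases \cite{Lem26}.

In Section \ref{senot} we define a subgroup $W\cong\cS_4\times\cC_2$ of $\GL(4,\bZ)$ and two subgroups
$W_1\cong W_2\cong\cS_4$ of $W$. Writing $[G]$ for the conjugacy class of $G$, we put
\[
\mathcal{E}:=\bigl\{[W_1],\,[W_2],\,[W],\,[U_1],\,[U_2]\bigr\}.
\]
Our main theorem cuts the list of Theorem \ref{thLem} from ten classes to five.

\begin{theorem}\label{thmain}
Let {\rm char} $k=0$ and let $T$ be a stably rational $k$-torus of dimension four with splitting
group $G$. If $[G]\notin\mathcal{E}$, then $T$ is rational over $k$.
\end{theorem}

For the classes in $\mathcal{E}$ we bound the number of variables which have to be added.

\begin{theorem}\label{thex}
Let {\rm char} $k\neq2$ and let $T$ be a $k$-torus of dimension four with splitting group $G$.\\
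{\rm (i)} If $G=W_1$, $W_2$ or $W$, then $T\times\bA^2$ is rational over $k$;\\
{\rm (ii)} If $G=U_1$ or $U_2$, then $T\times\bA^6$ is rational over $k$.
\end{theorem}

The stable rationality of these tori was already proved in \cite{HY17}, and again in \cite{Lem15}.
We have not been able to decide whether they are rational, so the conjecture in dimension four is
not completely settled here. It is settled in the following situations.

\begin{corollary}\label{cor1}
Let {\rm char} $k=0$ and let $T$ be a stably rational $k$-torus of dimension four. Then $T$ is
rational over $k$ if one of the following holds:\\
{\rm (i)} the splitting group has no subgroup isomorphic to $\cA_4$, as is the case when it is
nilpotent or supersolvable;\\
{\rm (ii)} $k$ is a finite extension of $\bQ_p$ with $p$ odd.
\end{corollary}

\begin{proof}
Every group in $\mathcal{E}$ contains $\cA_4$, which gives (i). In (ii) the splitting group has a normal
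$p$-subgroup with metacyclic quotient. A group in $\mathcal{E}$ is not metacyclic and has no
non-trivial normal subgroup of odd order.
\end{proof}

Section \ref{senot} fixes the groups, and Section \ref{sepre} collects two rationality criteria and
an obstruction to stable rationality.
In Section \ref{seclass} we go through the lattices of rank four for $\cS_4\times\cC_2$ and reduce
Theorem \ref{thmain} to the subgroups of $W$. These are treated in Section \ref{sesub} by explicit,
non-monomial changes of variables. Sections \ref{seS4} and \ref{seA5} contain the proofs of
Theorem \ref{thex} (i) and (ii) respectively.

\section{Notation}\label{senot}

From now on char $k\neq2$. The symmetric, alternating and cyclic groups are written $\cS_n$,
$\cA_n$ and $\cC_n$.

Let $e_1,\dots,e_4$ be the standard basis of $\bQ^4$. We define linear maps as follows, where the
basis vectors which are not displayed are fixed:
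\begin{align*}
\tau_i&: e_i\mapsto-e_i\quad(1\le i\le4), & \sigma&: e_1\mapsto e_2\mapsto e_3\mapsto e_1,\\
\alpha&: e_1\mapsto e_2\mapsto e_1, & \alpha'&: e_1\mapsto-e_2,\ e_2\mapsto-e_1.
\end{align*}
Put $\beta:=\alpha\tau_4$, $\iota:=\tau_1\tau_2\tau_3$ and
\[
N:=\langle\tau_1,\tau_2,\tau_3\rangle,\qquad
A:=\langle\tau_1\tau_2,\sigma\rangle\cong\cA_4,\qquad
B:=\langle N,\sigma,\alpha,\tau_4\rangle .
\]
The group $B$ has order $96$. Each $g\in B$ acts on $e_1,e_2,e_3$ by a signed permutation, and we
write $\bar g\in\cS_3$ for the underlying permutation. The group $\Hom(B,\{\pm1\})$ is generated by
three characters: $\sgn(g)$ is the sign of $\bar g$, $\pi(g)$ is the product of the three signs, and
$\ep(g)$ is defined by $g(e_4)=\ep(g)e_4$. The group $B$ preserves the lattices
\[
D:=\Bigl\{a\in\bZ^4\Bigm|\sum a_i\ \text{is even}\Bigr\},\qquad
D^*:=\bZ^4+\bZ f,\quad f:=\frac{e_1+e_2+e_3+e_4}{2}.
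\]
We define subgroups of $\GL(D^*)\cong\GL(4,\bZ)$ by
\begin{align*}
W&:=\ker(\ep\cdot\sgn)=N\rtimes\langle\sigma,\beta\rangle\cong\cS_4\times\cC_2,\\
W_1&:=\langle A,\beta\rangle\cong\cS_4,\qquad W_2:=\langle A,\iota\beta\rangle\cong\cS_4 .
\end{align*}
Let $x_1,x_2,x_3,u$ be the monomials which correspond to the basis $e_1,e_2,e_3,f$ of $D^*$. Then
$W$ acts on them by
\begin{align*}
\tau_i&: x_i\mapsto\frac1{x_i},\quad x_j\mapsto x_j\ (j\neq i),\quad u\mapsto\frac{u}{x_i}
\qquad(1\le i\le3),\\
\sigma&: x_1\mapsto x_2\mapsto x_3\mapsto x_1,\quad u\mapsto u,\\
\beta&: x_1\mapsto x_2\mapsto x_1,\quad x_3\mapsto x_3,\quad u\mapsto\frac{x_1x_2x_3}{u}.
\end{align*}

\section{Preliminaries}\label{sepre}

\subsection{Rationality criteria}

A lattice is a {\it sign permutation lattice} if it has a basis which the group permutes up to sign.
The first lemma is well known (cf. \cite{EM73}, \cite{Len74}).

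\begin{lemma}\label{lemlin}
Let $L/k$ be a Galois extension with group $G$.\\
{\rm (i)} Suppose that the action of $G$ is extended to a rational function field
$L(y_1,\dots,y_n)$ so that $\sum Ly_i$ is $G$-stable. Then $L(y_1,\dots,y_n)^G$ is rational over $k$.\\
{\rm (ii)} Let $S$ be a $k$-torus whose character lattice is a sign permutation lattice. Then $S$
is rational over $k$, and $H^1(K,S)$ is killed by $2$ for every field $K\supset k$.
\end{lemma}

\begin{proof}
(i) By Galois descent, $\sum Ly_i$ has a basis consisting of $G$-invariant elements. They generate
the fixed field over $k$.

(ii) Let $x_i$ be the monomials of a basis which is permuted up to sign. The elements
$y_i=(x_i-1)/(x_i+1)$ are permuted up to sign, so (i) applies. Multiplication by $2$ on the
lattice factors through the permutation lattice on the signed basis vectors, as
$b\mapsto[b]-[-b]\mapsto2b$. Hence the last assertion follows from Hilbert's Theorem 90.
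\end{proof}

The next lemma is stereographic projection of a quadric surface, in a form which keeps track of
its symmetries.

\begin{lemma}\label{lemquad}
Let $L(y,z)$ be a rational function field, and put
\[
z':=\frac{1-y^2}{z},\qquad p(y,z):=\frac{z-z'}{z+z'+2},\qquad q(y,z):=\frac{2y}{z+z'+2}.
\]
Then $L(y,z)=L(p,q)$. The substitution $(y,z)\mapsto(y,z')$ sends $(p,q)$ to $(-p,q)$, and
$(y,z)\mapsto(-y,z)$ sends $(p,q)$ to $(p,-q)$.
\end{lemma}

\begin{proof}
Put $d:=z+z'+2$. From $zz'+y^2=1$ we get
\[
p^2-q^2=\frac{(z+z')^2-4}{d^2}=\frac{d-4}{d}.
\]
Thus $d=4/(1-p^2+q^2)$, $y=qd/2$ and $z=(d-2+pd)/2$. The last sentence of the lemma is immediate
from the definitions.
\end{proof}

\subsection{An obstruction to stable rationality}

We use the following form of the cohomological obstruction of Colliot-Th\'el\`ene and Sansuc
\cite{CS77}. Let a finite group $H$ permute a basis $b_1,\dots,b_n$ of a lattice $\Lambda$ up to
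sign. For an orbit $O$ of $H$ on $\{1,\dots,n\}$, let $\varphi_O(h)\in\bZ/2$ be the number of
$i\in O$ such that $h(b_i)=-b_j$ for some $j$. Let $\Phi(H)\subset\Hom(H,\bZ/2)$ be the subgroup
generated by the $\varphi_O$.

\begin{lemma}\label{lemobs}
Suppose that $\Phi(H)\neq\Hom(H,\bZ/2)$, while $\Phi(C)=\Hom(C,\bZ/2)$ for every cyclic subgroup
$C\subset H$. Then the $H$-lattice
\[
\Lambda_0:=\Bigl\{\sum a_ib_i\in\Lambda\Bigm|\sum a_i\ \text{is even}\Bigr\}
\]
is not quasi-permutation.
\end{lemma}

\begin{proof}
Consider $0\to\Lambda_0\to\Lambda\to\bZ/2\to0$. By Shapiro's lemma,
$H^1(H,\bigoplus_{i\in O}\bZ b_i)$ has order at most two, and it is generated by the cocycle
$h\mapsto h(v)-v$ with $v=\frac12\sum_{i\in O}b_i$. The image of this cocycle in $H^1(H,\bZ/2)$ is
$\varphi_O$. Hence $\Phi(H)$ is the kernel of the connecting map
$\Hom(H,\bZ/2)\to H^2(H,\Lambda_0)$, and the same holds for subgroups of $H$. The hypothesis
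therefore gives a non-zero class in $H^2(H,\Lambda_0)$ which vanishes on all cyclic subgroups.

Suppose that $0\to\Lambda_0\to P\to Q\to0$ is exact, with permutation lattices $P$ and $Q$. Since
$H^1(H,Q)=0$, our class remains non-zero in $H^2(H,P)$. But
$H^2(H,\bZ[H/H'])=\Hom(H',\bQ/\bZ)$, so a class in $H^2(H,P)$ which vanishes on all cyclic
subgroups is zero. This is a contradiction.
\end{proof}

Note that $\Phi(C)=\Hom(C,\bZ/2)$ when $C$ is generated by an involution which sends some $b_i$ to
$-b_i$.

\section{The case of $\cS_4\times\cC_2$: reduction to $W$}\label{seclass}

\begin{theorem}\label{thclass}
Let {\rm char} $k=0$. Let $M$ be a faithful quasi-permutation lattice of rank four for
$\Gamma\cong\cS_4\times\cC_2$. Then either $(\Gamma,M)$ is equivalent to $(W,D^*)$, or $L(M)^G$ is
rational over $k$ for every subgroup $G\subset\Gamma$ and every Galois extension $L/k$ with group $G$.
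\end{theorem}

\subsection{The possible lattices}

The commutator subgroup of $\Gamma$ is isomorphic to $\cA_4$, and acts on $M\otimes\bQ$ as the sum of its
irreducible representation of degree three and a trivial one. So we may identify $M\otimes\bQ$
with $\bQ^4$ and this subgroup with $A$. The group $B$ induces all automorphisms of $A$, and
$V:=\bQ e_1+\bQ e_2+\bQ e_3$ is absolutely irreducible. Hence $\Gamma\subset B$. Since
$\ker(\sgn)\cong\cA_4\times\cC_2\times\cC_2$, we obtain
\begin{align}
\Gamma=\ker\psi,\qquad
\psi\in\{\pi,\ \pi\cdot\sgn,\ \ep,\ \ep\cdot\sgn,\ \ep\pi,\ \ep\pi\cdot\sgn\}.\label{eqpsi}
\end{align}

Up to a scalar, the $A$-lattices which span $V$ are the three cubic lattices (see \cite{BBNWZ78}):
\[
\bZ^3,\qquad F:=\Bigl\{a\in\bZ^3\Bigm|\sum a_i\ \text{is even}\Bigr\},\qquad
I:=\bZ^3+\bZ\bigl(\tfrac12,\tfrac12,\tfrac12\bigr).
\]
Their groups of $A$-coinvariants are $\bZ/2$, $0$ and $\bZ/4$ respectively. This is clear for
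$\bZ^3$. The lattice $F$ is generated by the vectors $\pm e_i\pm e_j$ $(i\neq j)$, which form one
orbit, and one of them is a sum of two others. The lattice $I$ is generated by the orbit
$w_1,\dots,w_4$ of $(\frac12,\frac12,\frac12)$, with the single relation $\sum w_i=0$.

Let $M'$ and $M''$ be the projections of $M$ to $V$ and to $\bQ e_4$. Then $M$ is determined by an
isomorphism $M'/(M\cap V)\cong M''/(M\cap\bQ e_4)$ of groups on which $A$ acts trivially.
After rescaling $V$ and $\bQ e_4$, there are four possibilities:
\begin{enumerate}
\item[(a)] $M=M'\oplus\bZ e_4$;
\item[(b)] $M'=I$, and $M$ has the basis $w_i+e_4$ $(1\le i\le4)$;
\item[(c)] $M'=\bZ^3$ and $M=D$;
\item[(d)] $M'=I$ and $M=D^*$.
\end{enumerate}

In the case (a), the torus attached to $G\subset\Gamma$ is a product $T_3\times T_1$ with
$\dim T_i=i$. As $T_1$ is rational, $T_3$ is stably rational, and it is rational by Theorem \ref{thKun}.

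In the case (b), the vectors $\pm(w_i+e_4)$ are the only elements of $M$ of the form
$\pm w_i\pm e_4$. Hence they are permuted by $\Gamma$, and Lemma \ref{lemlin} (ii) applies.

\subsection{The case (c)}

Each character in (\ref{eqpsi}) is non-trivial on $\langle\tau_3,\tau_4\rangle$. So there is
$\theta\in\{\tau_3,\tau_4,\tau_3\tau_4\}$ with $\psi(\theta)=\psi(\alpha)$. Since
$\alpha\alpha'=\tau_1\tau_2\in A$, the group $\Gamma$ contains
\[
H:=\langle\alpha\theta,\alpha'\theta\rangle\cong\cC_2\times\cC_2 .
\]
We apply Lemma \ref{lemobs} with $b_i=e_i$. Every involution in $H$ negates some $e_i$. We have
$\varphi_{\{1,2\}}=0$, and $\varphi_{\{3\}}$, $\varphi_{\{4\}}$ vanish at $\tau_1\tau_2$. Hence
$\Phi(H)\neq\Hom(H,\bZ/2)$, and the case (c) does not occur.

\subsection{The case (d)}

We have $D^*=\Lambda_0$ for the basis
\[
b_1:=\frac{e_1+e_2}2,\quad b_2:=\frac{e_1-e_2}2,\quad b_3:=\frac{e_3+e_4}2,\quad b_4:=\frac{e_3-e_4}2 .
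\]
In each row of the following table, $H:=\langle h_1,h_2\rangle$ is contained in $\ker\psi$.
We list the images of $(b_1,b_2,b_3,b_4)$.
\begin{center}
\begin{tabular}{c|l|l}
$\psi$ & $h_1$ & $h_2$\\ \hline
$\pi,\ \pi\cdot\sgn$ & $\tau_2\tau_3\tau_4:(b_2,b_1,-b_3,-b_4)$ & $\tau_1\tau_2:(-b_1,-b_2,b_3,b_4)$\\
$\ep\pi\cdot\sgn$ & $\alpha\tau_4:(b_1,-b_2,b_4,b_3)$ & $\tau_3\tau_4:(b_1,b_2,-b_3,-b_4)$\\
$\ep\pi$ & $\tau_2\alpha\tau_4:(b_2,-b_1,b_4,b_3)$ & $-1:(-b_1,-b_2,-b_3,-b_4)$
\end{tabular}
\end{center}
In every row $H=\langle h_1\rangle\times\langle h_2\rangle$ and all the $\varphi_O$ vanish at $h_2$,
so that $\Phi(H)\neq\Hom(H,\bZ/2)$. Every involution in $H$ negates some $b_i$. The only other
non-trivial cyclic subgroups are the groups $\langle h_1\rangle$ and $\langle-h_1\rangle$ of order four in
the last row, and $\varphi_{\{1,2\}}$ is non-zero on both. By Lemma \ref{lemobs}, these four
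characters $\psi$ do not occur.

There remain $\psi=\ep$ and $\psi=\ep\cdot\sgn$. The second gives $\Gamma=W$. Put
\begin{align}
y_i:=\frac{x_i-1}{x_i+1}\quad(1\le i\le3),\qquad
w:=\frac{8u}{(x_1+1)(x_2+1)(x_3+1)}.\label{defyw}
\end{align}
Then $L(D^*)=L(y_1,y_2,y_3,w)$. The group $\ker\ep=\langle N,\sigma,\alpha\rangle$ permutes the
$y_i$ up to sign and fixes $w$. Hence Lemma \ref{lemlin} (i) applies to all of its subgroups.
This completes the proof of Theorem \ref{thclass}.

\section{The case of $G\subset W$ with $G\neq W_1,W_2,W$}\label{sesub}

By Theorems \ref{thHY}, \ref{thLem} and \ref{thclass}, the following result implies Theorem \ref{thmain}.

\begin{theorem}\label{thsub}
Let {\rm char} $k\neq2$ and let $G$ be a subgroup of $W$ other than $W_1$, $W_2$ and $W$. Then
$L(D^*)^G$ is rational over $k$ for every Galois extension $L/k$ with group $G$.
\end{theorem}

We use the variables (\ref{defyw}) and put
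\[
n_i:=1-y_i^2=\frac{4x_i}{(x_i+1)^2},\qquad n:=n_1n_2n_3 .
\]
A check on the generators $\tau_1,\tau_2,\tau_3,\sigma,\beta$ shows that every $g\in W$ acts by
\begin{align}
g(y_i)=\pm y_{\bar g(i)},\qquad g(n_i)=n_{\bar g(i)},\qquad
g(w)=\begin{cases}w,&\text{if }\bar g\text{ is even},\\ n/w,&\text{if }\bar g\text{ is odd}.\end{cases}
\label{actyw}
\end{align}
Let $\overline{G}$ be the image of $G$ in $\cS_3$.

\subsection{The case of $\overline{G}\subset\cA_3$}

Here $G$ fixes $w$, and $L(D^*)^G$ is rational by Lemma \ref{lemlin} (i).

\subsection{The case of $\overline{G}\cong\cC_2$}

After conjugation in $W$ we may assume that $\overline{G}=\langle(1\,2)\rangle$. Put
\[
z:=\frac{w}{n_1}.
\]
If $\bar g=1$ then $g(z)=z$. If $\bar g=(1\,2)$ then
\[
g(z)=\frac{n_1n_2n_3}{w\,n_2}=\frac{1-y_3^2}{z}.
\]
In both cases $g(y_3)=\pm y_3$. Let $p:=p(y_3,z)$ and $q:=q(y_3,z)$ be as in Lemma \ref{lemquad}. Then
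\[
L(D^*)=L(y_1,y_2,p,q),
\]
and $G$ permutes these four variables up to sign. Thus $L(D^*)^G$ is rational by Lemma \ref{lemlin} (i).

\subsection{The case of $\overline{G}=\cS_3$}

The group $G\cap N$ is an $\cS_3$-submodule of $N$. So it is one of $\{1\}$, $\langle\iota\rangle$,
$N_0:=N\cap A$ and $N$. In the last two cases $G/N_0$ is a subgroup of $W/N_0\cong\cS_3\times\cC_2$
which maps onto $\cS_3$. There are three such subgroups, and they give the excluded groups $W_1$,
$W_2$ and $W$.

Therefore $G\cap N\subset\langle\iota\rangle$. As $\iota$ is central, $G$ has a normal subgroup of
order three, and by Sylow's theorem we may assume that it is $\langle\sigma\rangle$. An element of
$N$ which normalizes $\langle\sigma\rangle$ commutes with $\sigma$, and so lies in
$\langle\iota\rangle$. Hence $G\subset\langle\sigma,\beta,\iota\rangle$. We return to the variables
$x_1,x_2,x_3,u$ and put
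\[
h:=\frac{x_1^{-1}+x_2^{-1}+x_3^{-1}}{x_1+x_2+x_3},\qquad t:=x_1x_2x_3h^2,\qquad v:=uh .
\]
Since $t$ is homogeneous of degree $-1$ in $x_1,x_2,x_3$, we have
\[
L(D^*)=L\Bigl(\frac{x_1}{x_3},\frac{x_2}{x_3},t,v\Bigr).
\]
The element $h$ is fixed by $\sigma$ and $\beta$, and is inverted by $\iota$. This gives
\begin{align*}
\sigma&: t\mapsto t,\ v\mapsto v,&
\beta&: t\mapsto t,\ v\mapsto\frac tv,&
\iota&: t\mapsto\frac1t,\ v\mapsto\frac vt .
\end{align*}
So the multiplicative groups $\langle x_1/x_3,x_2/x_3\rangle$ and $\langle t,v\rangle$ are both
$G$-stable, and $L(D^*)^G$ is the function field of a product of two tori of dimension two. It is
rational by Theorem \ref{thVos}. This completes the proofs of Theorems \ref{thsub} and \ref{thmain}.

\section{The case of $W_1$, $W_2$ and $W$}\label{seS4}

By (\ref{actyw}), the torus $T$ is birational to a conic bundle which is split by the discriminant
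extension of a cubic field. The same structure underlies the stably rational surfaces of Beauville,
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS85}, for which Shepherd-Barron \cite{She04}
showed that two additional variables suffice. We prove the corresponding statement for $T$ directly.

Let $G$ be any subgroup of $W$. Take new variables $z_1,z_2,z_3$, and extend the action of $G$ from
$L(y_1,y_2,y_3)$ to $E:=L(y_1,y_2,y_3,z_1,z_2,z_3)$ by
\[
g(z_i):=\begin{cases}z_{\bar g(i)},&\text{if }\bar g\text{ is even},\\
n_{\bar g(i)}/z_{\bar g(i)},&\text{if }\bar g\text{ is odd}.\end{cases}
\]
This is a group action: $G$ permutes the six elements $z_i$, $n_i/z_i$ through $\bar g$ and its sign.
We compute $E^G$ in two ways.

First put $p_i:=p(y_i,z_i)$ and $q_i:=q(y_i,z_i)$. By Lemma \ref{lemquad},
\[
E=L(p_1,p_2,p_3,q_1,q_2,q_3),\qquad g(p_i)=\pm p_{\bar g(i)},\quad g(q_i)=\pm q_{\bar g(i)}.
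\]
Hence $E^G$ is rational over $k$ by Lemma \ref{lemlin} (i).

Next put $s_i:=n_{i+1}z_i$, with indices modulo $3$. Let $j=\bar g(i)$. If $\bar g$ is even, then
$\bar g(i+1)=j+1$ and $g(s_i)=s_j$. If $\bar g$ is odd, then $\bar g(i+1)=j-1$ and
\[
g(s_i)=\frac{n_{j-1}n_j}{z_j}=\frac{n}{s_j}.
\]
It follows that the element
\[
w':=\frac{s_1s_2+s_2s_3+s_3s_1}{s_1+s_2+s_3}
\]
satisfies $g(w')=w'$ for even $\bar g$ and $g(w')=n/w'$ for odd $\bar g$. Comparing with
(\ref{actyw}), we see that $L(y_1,y_2,y_3,w')$ is $G$-isomorphic to $L(D^*)$. As $w'$ is homogeneous of
degree one in $s_1,s_2,s_3$, we have
\[
E=L(y_1,y_2,y_3,w')\Bigl(\frac{s_1}{s_3},\frac{s_2}{s_3}\Bigr).
\]
The multiplicative group $\langle s_1/s_3,s_2/s_3\rangle$ is $G$-stable, so it is the character
lattice of a torus $T'$ of dimension two. Therefore $E^G=k(T\times T')$. Since $T'$ is rational by
Theorem \ref{thVos}, we conclude that $T\times\bA^2$ is rational over $k$. This proves
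Theorem \ref{thex} (i).

\section{The case of $U_1$ and $U_2$}\label{seA5}

Let $C_1$ be the lattice of rank ten generated by the oriented edges $[ij]=-[ji]$ of the complete
graph on the vertices $1,\dots,5$. With $\partial[ij]:=[j]-[i]$ we obtain an exact sequence of
$\cA_5$-lattices
\begin{align}
0\longrightarrow Z\longrightarrow C_1\stackrel{\partial}{\longrightarrow}J^*\longrightarrow0,\label{seq}
\end{align}
where $J^*=\{\sum a_i[i]\mid\sum a_i=0\}$ is the dual of $J$. We let $-1\in U_2$ act as $-1$ on all
three terms.

The following lemma expresses the acyclicity of the two-dimensional complex used by Floyd and
Richardson \cite{FR59}. A signed permutation basis of $Z\cong\bigwedge^2J^*$ also appears in
\cite[Section 5]{Bel}. We include the verification.

\begin{lemma}\label{lemZ}
The $U_2$-lattice $Z$ is a sign permutation lattice of rank six.
\end{lemma}

\begin{proof}
For an even permutation $abcd$ of $1234$, put
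\[
\gamma_{abcd}:=[5a]+[ab]+[bc]+[cd]+[d5]\in Z .
\]
These twelve oriented pentagons form one $\cA_5$-orbit, and $\gamma_{dcba}=-\gamma_{abcd}$. The
edges at the vertex $5$ form a spanning tree, so deleting them identifies $Z$ with the lattice
spanned by the other six edges. Under this identification,
\begin{align*}
\gamma_{1234}&=[12]+[23]+[34],& \gamma_{2143}&=-[12]+[14]-[34],\\
\gamma_{1423}&=[14]+[23]-[24],& \gamma_{2314}&=[14]+[23]-[13],\\
\gamma_{3124}&=[12]-[13]+[24],& \gamma_{1342}&=[13]-[24]+[34].
\end{align*}
The sum of the two vectors in the first row is $[14]+[23]$. Hence the span of the six vectors
contains $[24]$ and $[13]$ by the second row, then $[12]$ and $[34]$ by the third row, and finally
$[23]$ and $[14]$. So the six vectors form a basis of $Z$.
\end{proof}

Let $G=U_1$ or $U_2$. The dual of (\ref{seq}) is the sequence of character lattices of an exact
sequence of $k$-tori
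\begin{align}
1\longrightarrow S_6\longrightarrow S_{10}\longrightarrow T\longrightarrow1,\qquad\dim S_i=i.\label{seqT}
\end{align}
The character lattices of $S_6$ and $S_{10}$ are sign permutation lattices, by Lemma \ref{lemZ} and by
construction respectively. So both tori are rational by Lemma \ref{lemlin} (ii).

Let $\xi\in H^1(k(T),S_6)$ be the class of the generic fiber of $S_{10}\to T$. By Lemma
\ref{lemlin} (ii) we have $2\xi=0$. Let $H\subset G$ be the subgroup of index five whose underlying
permutations fix the vertex $5$. The map
\[
J^*\longrightarrow C_1,\qquad[i]-[5]\longmapsto[5i]\quad(1\le i\le4)
\]
is an $H$-equivariant section of $\partial$. Hence (\ref{seqT}) splits over the quintic extension
$L^H$ of $k$, and restriction and corestriction give $5\xi=0$.

Thus $\xi=0$, and $S_{10}$ is birational to $T\times S_6$ over $k$. It follows that
$T\times\bA^6$ is rational over $k$. This proves Theorem \ref{thex} (ii).

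\end{document}
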